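\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Pers}{\mathrm{Pers}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\np}[1]{\|#1\|_{(p)}}
\newcommand{\restate}[2]{\par\medskip\noindent\textbf{#1} {\itshape #2}\par\medskip}

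\title{Sharp Linearizations of the Space of Persistence Measures, and the Limits of Hilbert Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divol and Lacombe proved that persistence measures converge for the partial transport metric $\OT_p$ exactly when they converge vaguely and their total persistence converges to that of the limit. We strengthen this criterion to a two-sided inequality between $\OT_p$ and an explicit norm. It holds for every $1\le p<\infty$ over any separable metric space, and its exponents and constants are optimal. We then determine how far the norm can be replaced by a Hilbert distance. On bounded sets of persistence measures this costs exactly one logarithm. Globally it is impossible: for no $p$ does the space of persistence diagrams embed coarsely or uniformly into a Hilbert space. The range $1\le p\le2$ of the coarse problem was listed as open. Our obstruction is quantitative in the number of points, is of optimal order for $p=1$, and also applies to the Wasserstein spaces of the plane.
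\end{abstract}

\section{Introduction}

\subsection{Framework and motivations}

In topological data analysis, the topology of a data set is summarized by a persistence diagram, that is, a point measure on the half-plane $\Omega=\{x\in\R^2,\ x_2>x_1\}$. Averages and limits of diagrams are more general measures. Let $d$ be the distance of the $q$-norm, $1\le q\le\infty$, and let $h(x)$ be the distance from $x$ to the diagonal $\partial\Omega$. For $1\le p<\infty$, the space $\MM^p$ of \emph{persistence measures} consists of the Borel measures $\mu$ on $\Omega$ with
\[
\Pers_p(\mu):=\int h^p\dd\mu<\infty .
\]
Divol and Lacombe \cite{DL} equipped it with the partial transport metric $\OT_p$ of Figalli and Gigli \cite{FG}, and showed that $\OT_p$ extends the usual $p$-Wasserstein distance between diagrams. Their central result \cite[Theorem 3.4]{DL} is
\begin{equation}\label{eq:DL}
\OT_p(\mu_n,\mu)\to0\iff \mu_n\to\mu\text{ vaguely and }\Pers_p(\mu_n)\to\Pers_p(\mu).
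\end{equation}
The conditions on the right are linear in the measures, so \eqref{eq:DL} linearizes the \emph{topology} of $\MM^p$. Its proof is by compactness and gives no estimate on distances. This leaves three questions.

\begin{enumerate}
\item[(Q1)] \textbf{A quantitative criterion.} Is there a norm that bounds $\OT_p$ from both sides, and with which moduli? For $p=1$, the answer is Kantorovich--Rubinstein duality, stated in \cite{DL} and proved over proper metric spaces in \cite{BE}. For $p>1$, one-sided estimates are known. Weighted linear representations are bounded in terms of $\OT_p$ \cite[Theorem 3]{DP}, and $\OT_p$ is bounded in terms of dyadic histograms \cite[Lemma 4]{DL2}.

\item[(Q2)] \textbf{Hilbert representations of bounded sets.} Kernel methods map diagrams into a Hilbert space, and such a map should be controlled in both directions. This has been achieved for diagrams with a bounded number of points \cite{MV,BG}, for measures on a fixed compact set with $p=1$ \cite{Peg}, and for measures of bounded mass and height \cite{Temple}. Is a bound on $\Pers_p$ alone sufficient, and at what cost?

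\item[(Q3)] \textbf{Hilbert representations of all diagrams.} Does the set $\DD_f$ of finite diagrams embed coarsely into a Hilbert space? It does not for $p=\infty$ \cite{BW,MV}, nor for $p>2$ \cite{Wag}. Pritchard and Weighill \cite{PW} related the range $1\le p\le2$ to the same question for the Wasserstein space of the plane, raised for $p=2$ in \cite{ANN}. Both are still listed as open in \cite{Temple}.
\end{enumerate}

\subsection{Outline and main contributions}

Section \ref{sec:background} recalls the definition of $\OT_p$, with the closed half-plane and the diagonal replaced by any separable metric space and any non-empty closed subset. In Section \ref{sec:structure} we introduce a norm $\np{\cdot}$ on differences of persistence measures and answer (Q1). Write
\[
\PP=\PP(\mu,\nu):=\tfrac12\big(\Pers_p(\mu)+\Pers_p(\nu)\big),\qquad
c_p:=1-\big(1-2^{\frac1p-1}\big)^p\ \ge\tfrac12 .
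\]

\restate{Theorem \ref{thm:main}.}{For $1\le p<\infty$ and all $\mu,\nu\in\MM^p$,
\[
c_p\,\OT_p^p(\mu,\nu)\ \le\ \np{\mu-\nu}\ \le\ p\,\PP^{1-\frac1p}\,\OT_p(\mu,\nu).
\]
On the half-plane both constants are optimal, and no other norm has better exponents.}

The equivalence \eqref{eq:DL} follows in a few lines. So does an extension of it (Corollary \ref{cor:conv}) which does not need the local compactness assumed in \cite{DL,Che}. For probability measures, comparisons of this shape between Wasserstein and Fortet--Mourier metrics are classical \cite{Rachev}. Here the masses may be different or infinite, and the choice of ground metric yields the best constants.

Section \ref{sec:hilbert} returns to the half-plane and treats (Q2) and (Q3). The letter $\HH$ always denotes a real Hilbert space.

\restate{Theorem \ref{thm:bounded}.}{There is a map $\Phi:\MM^p\to\HH$ such that, for $\mu\neq\nu$,
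\[
\np{\mu-\nu}\le\|\Phi(\mu)-\Phi(\nu)\|^2\le C\,\np{\mu-\nu}\log\frac{4\PP}{\np{\mu-\nu}},
\]
where $C$ depends only on $p$. For every $p$, the logarithm is optimal among all maps, already on finite diagrams with $\Pers_p\le1$.}

Together with Theorem \ref{thm:main}, this embeds every bounded subset of $(\MM^p,\OT_p)$ uniformly into a Hilbert space. To state what happens without such a bound, associate with a map $\Phi$ from a set of diagrams to $\HH$ the moduli
\[
\alpha_\Phi(R):=\inf_{\OT_p(a,b)\ge R}\|\Phi(a)-\Phi(b)\|,\qquad
\beta_\Phi(r):=\sup_{\OT_p(a,b)\le r}\|\Phi(a)-\Phi(b)\| .
\]
The map is a \emph{coarse embedding} if $\beta_\Phi$ is finite and $\alpha_\Phi(R)\to\infty$ as $R\to\infty$. It is a \emph{uniform embedding} if $\alpha_\Phi$ is positive and $\beta_\Phi(r)\to0$ as $r\to0$. Let $\DD_{\le N}$ be the set of diagrams with at most $N$ points.

\restate{Theorem \ref{thm:no}.}{There are absolute constants $c,C,N_0>0$ such that, for all $1\le p<\infty$, $N\ge N_0$, $r>0$ and $\Phi:\DD_{\le N}\to\HH$,
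\[
\alpha_\Phi\big((c\log N)^{1/p}\,r\big)\le\Big(1+\frac{C}{\log N}\Big)\beta_\Phi(r).
\]
Consequently, every map $\Phi:\DD_f\to\HH$ satisfies $\alpha_\Phi(R)\le\beta_\Phi(r)$ for all $r,R>0$, and is neither a coarse nor a uniform embedding.}

Sending distinct diagrams to orthonormal vectors gives $\alpha_\Phi(R)=\beta_\Phi(r)$. In the worst case, therefore, no feature map on $\DD_f$ tells near pairs from far pairs better than this trivial one. For $p=1$, the ratio $\log N$ between the two radii is of optimal order (Proposition \ref{prop:sharp}).

The closest earlier results concern the planar transport norm. Naor and Schechtman \cite{NS} proved that it does not embed into $L^1$, and used a theorem of Kalton \cite{Kal} to exclude uniform embeddings into $\HH$. Andoni, Krauthgamer and Razenshteyn \cite{AKR} extended this to maps that only separate two scales. Their argument uses compactness, and they point out that they obtain no quantitative bound. Austin and Naor, in work announced in \cite{ANN}, embedded finite subsets of the planar metric $\sqrt{W_1}$ into the planar $W_2$. Combined with \cite{PW}, these results give a route to the qualitative coarse statement for $p=1$ and $p=2$, which seems not to have been recorded. Our proof borrows ideas from these works and from \cite{GO,GORY}, as indicated below, but relies on none of their results. The dependence on $N$ and the sharp factor $1$ are, to our knowledge, new even for $p=1$.

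Section \ref{sec:appli} applies these results to stable linear representations and to the Wasserstein spaces of the plane. The classical theorems that we use are stated in Appendix \ref{app:classical}.

\section{Elements of optimal partial transport}\label{sec:background}

In this section and the next, $(\XX,d)$ is a separable metric space and $A\subset\XX$ is closed and non-empty. We set $\Omega=\XX\setminus A$ and $h=d(\cdot,A)$, fix $1\le p<\infty$, and define $\Pers_p$ and $\MM^p$ as above. We write $\mu(f)=\int f\dd\mu$.

\begin{definition}[\cite{FG}]
For $\mu,\nu\in\MM^p$, let $\Adm(\mu,\nu)$ be the set of Borel measures $\gamma$ on $\XX^2\setminus A^2$ whose two marginals, restricted to $\Omega$, are $\mu$ and $\nu$. Set
\[
C_p(\gamma):=\int d(x,y)^p\dd\gamma(x,y),\qquad \OT_p^p(\mu,\nu):=\inf_{\gamma\in\Adm(\mu,\nu)}C_p(\gamma).
\]
\end{definition}

We never need the infimum to be attained. Since $h$ is $1$-Lipschitz, Minkowski's inequality in $L^p(\gamma)$ gives
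\begin{equation}\label{eq:mink}
\Pers_p(\nu)^{1/p}\le\Pers_p(\mu)^{1/p}+\OT_p(\mu,\nu).
\end{equation}
Let $\tilde\Omega=\Omega\sqcup\{A\}$ be the set obtained by collapsing $A$ to a point. The formula
\[
\bar d(x,y):=\min\{d(x,y),\,h(x)+h(y)\}
\]
defines a metric on $\tilde\Omega$, and $|h(x)-h(y)|\le\bar d(x,y)$.

\section{Linear structure of the space of persistence measures}\label{sec:structure}

\subsection{A norm adapted to $\OT_p$}

The Gromov product $g(x,y):=\frac12(h(x)+h(y)-\bar d(x,y))$ lies between $0$ and $\min\{h(x),h(y)\}$. Define
\[
\rho_p(x,y):=h(x)^p+h(y)^p-2g(x,y)^p .
\]
Then $\rho_1=\bar d$. We also have $\rho_p(x,y)\ge|h(x)^p-h(y)^p|$, with equality when $y\in A$.

\begin{remark}
On the half-plane with $q=1$, view points as intervals. Then $\rho_p(I,J)=|I|^p+|J|^p-2|I\cap J|^p$. For $p=2$ this is twice the $L^1$ distance between rank functions; compare with the rank-based distance of \cite{BZ}.
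\end{remark}

\begin{lemma}\label{lem:rho}
The function $\rho_p$ is a metric on $\tilde\Omega$, and it induces the topology of $d$ on $\Omega$. Writing $S=h(x)^p+h(y)^p$, we have
\begin{gather}
c_p\min\{d(x,y)^p,\,S\}\ \le\ \rho_p(x,y)\ \le\ p\,d(x,y)\,(S/2)^{1-\frac1p},\label{eq:rho1}\\
\rho_p(x,y)\ \ge\ \tfrac12\,\bar d(x,y)\max\{h(x),h(y)\}^{p-1}.\label{eq:rho2}
\end{gather}
\end{lemma}

\begin{proof}
The numbers $g_1=g(x,y)$ and $g_2=g(y,z)$ lie in $[0,h(y)]$. The triangle inequality for $\bar d$ gives $g_1+g_2\le h(y)+g(x,z)$. By convexity,
\[
g_1^p+g_2^p\le h(y)^p+(g_1+g_2-h(y))_+^p\le h(y)^p+g(x,z)^p,
\]
which is the triangle inequality for $\rho_p$.

Now fix $x,y$ and omit them from the notation. Write $h(x)=g+u$ and $h(y)=g+v$, so that $u,v\ge0$ and $u+v=\bar d$. If $u\ge v$, then $\rho_p\ge h(x)^p-g^p\ge u\,h(x)^{p-1}$, which proves \eqref{eq:rho2}. Next,
\[
\rho_p=p\int_0^u(g+s)^{p-1}\dd s+p\int_0^v(g+s)^{p-1}\dd s .
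\]
By convexity, the mean of $(g+s)^p$ over $[0,u]$ is at most $(g^p+h(x)^p)/2\le S/2$. By Jensen's inequality, the mean of $(g+s)^{p-1}$ is then at most $(S/2)^{1-1/p}$. The same holds over $[0,v]$, which gives the upper bound in \eqref{eq:rho1}.

For the lower bound we may assume $\bar d=d$, since otherwise $\rho_p=S$. Then $S\ge2(g+d/2)^p$. Put $t=2^{-1/p}-\frac12$, so that $2(t+\frac12)^p=1$ and $c_p=1-2t^p$.
\begin{itemize}
\item If $g\ge td$, then $\rho_p\ge2(g+d/2)^p-2g^p\ge c_pd^p$, because the middle term is non-decreasing in $g$.
\item If $g<td$, then $2g^p/S\le\big(g/(g+d/2)\big)^p\le2t^p$, and so $\rho_p\ge c_pS$.
\end{itemize}
Finally, \eqref{eq:rho1} shows that $\rho_p$ separates the points of $\tilde\Omega$ and has the same convergent sequences in $\Omega$ as $d$.
\end{proof}

\begin{definition}
Let $\LL_p$ be the set of functions $f:\XX\to\R$ that vanish on $A$ and are $1$-Lipschitz for $\rho_p$. For $\mu,\nu\in\MM^p$, set
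\[
\np{\mu-\nu}:=\sup_{f\in\LL_p}\,(\mu-\nu)(f).
\]
\end{definition}

Every $f\in\LL_p$ is continuous and satisfies $|f|\le h^p$. Hence $\np{\mu-\nu}\le2\PP$.

\subsection{Comparison with $\OT_p$ and characterization of convergence}

\begin{theorem}\label{thm:main}
For all $\mu,\nu\in\MM^p$,
\begin{equation}\label{eq:main}
c_p\,\OT_p^p(\mu,\nu)\ \le\ \np{\mu-\nu}\ \le\ p\,\PP^{1-\frac1p}\,\OT_p(\mu,\nu).
\end{equation}
On the half-plane, the constants $c_p$ and $p$ are optimal. So are the exponents: if a seminorm $\mathcal N$ satisfies $c\,\OT_p^{a}(\mu,\nu)\le\mathcal N(\mu-\nu)\le C\,\OT_p^{b}(\mu,\nu)$ on $\{\Pers_p\le1\}$, with $a,b,c,C>0$, then $a\ge p$ and $b\le1$.
\end{theorem}

\begin{proof}
Let $\gamma\in\Adm(\mu,\nu)$ and $f\in\LL_p$. By \eqref{eq:rho1} and H\"older's inequality,
\begin{equation}\label{eq:upper}
(\mu-\nu)(f)=\int(f(x)-f(y))\dd\gamma\le\int\rho_p\dd\gamma\le p\,\PP^{1-\frac1p}\,C_p(\gamma)^{\frac1p}.
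\end{equation}
This proves the upper bound.

For the lower bound, fix $\eps>0$. Choose $r>0$ with $\int_{h\le r}h^p\dd(\mu+\nu)\le\eps$. The restrictions $\mu',\nu'$ of $\mu,\nu$ to $\{h>r\}$ are finite. Add atoms at the point $A$ of $\tilde\Omega$ so that they have the same positive mass. The Kantorovich--Rubinstein theorem on the separable space $(\tilde\Omega,\rho_p)$ gives a coupling $\tilde\gamma$ of the resulting measures with
\[
\int\rho_p\dd\tilde\gamma\le\np{\mu'-\nu'}+\eps\le\np{\mu-\nu}+2\eps .
\]
For $x\in\Omega$, let $s(x)$ be the first point of a fixed dense sequence in $A$ with $d(x,s(x))^p<(1+\eps)h(x)^p$. The map $s$ is Borel. Define $\gamma\in\Adm(\mu,\nu)$ by keeping the restriction of $\tilde\gamma$ to
\[
\{(x,y)\in\Omega^2,\ d(x,y)^p\le h(x)^p+h(y)^p\},
\]
sending the rest of $\mu$ to $A$ along $s$, and bringing the rest of $\nu$ from $A$ along $s$. By \eqref{eq:rho1},
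\[
C_p(\gamma)\le(1+\eps)\Big(c_p^{-1}\int\rho_p\dd\tilde\gamma+\eps\Big).
\]
Letting $\eps\to0$ proves \eqref{eq:main}.

In the half-plane, take $x,y$ with $h(x)=h(y)=1$ and $d(x,y)=t\in(0,2]$. Then $\PP(\delta_x,\delta_y)=1$ and
\[
\OT_p^p(\delta_x,\delta_y)=\min\{t^p,2\},\qquad \np{\delta_x-\delta_y}=\rho_p(x,y)=2-2(1-t/2)^p .
\]
The left inequality in \eqref{eq:main} is an equality for $t=2^{1/p}$. The two sides of the right inequality are equivalent as $t\to0$.

Finally, testing $\mathcal N$ on $\mu=\lambda\delta_x$, $\nu=0$ with $\lambda\to0$ gives $a\ge p$. Cutting the segment $[x,y]$ into $m$ equal parts gives $0<\mathcal N(\delta_x-\delta_y)\le Ct^bm^{1-b}$ for all $m$, so $b\le1$.
\end{proof}

Let $\mu^{(p)}$ be the finite measure $h^p\mu$ on $\Omega$.

\begin{corollary}\label{cor:conv}
For $\mu,\mu_1,\mu_2,\ldots\in\MM^p$, the following are equivalent: \emph{(i)} $\OT_p(\mu_n,\mu)\to0$; \emph{(ii)} $\np{\mu_n-\mu}\to0$; \emph{(iii)} $\mu_n^{(p)}\to\mu^{(p)}$ weakly on $\Omega$.
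\end{corollary}

\begin{proof}
The first two conditions are equivalent by \eqref{eq:main} and \eqref{eq:mink}.

Assume (i) and choose $\gamma_n\in\Adm(\mu_n,\mu)$ with $C_p(\gamma_n)\to0$. Let $\varphi:\XX\to[-1,1]$ be $1$-Lipschitz. For every $t>0$, H\"older's inequality gives
\begin{align*}
|\mu_n^{(p)}(\varphi)-\mu^{(p)}(\varphi)|
&\le\int|h(x)^p-h(y)^p|\dd\gamma_n+\int|\varphi(x)-\varphi(y)|\,h(y)^p\dd\gamma_n\\
&\le\int\rho_p\dd\gamma_n+2\mu^{(p)}(\{h>t\})+t\,C_p(\gamma_n)^{\frac1p}\Pers_p(\mu)^{1-\frac1p}.
\end{align*}
The first term tends to $0$ by \eqref{eq:upper}. Letting $n\to\infty$ and then $t\to\infty$ gives (iii), since bounded Lipschitz functions on $\Omega$ extend to $\XX$.

Conversely, the functions $f/h^p$ with $f\in\LL_p$ are bounded by $1$, and by \eqref{eq:rho1} they are equicontinuous at each point of $\Omega$. Weak convergence is uniform over such a family, so (iii) implies (ii).
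\end{proof}

When $\Omega$ is locally compact, (iii) amounts to vague convergence together with convergence of the total masses $\mu_n^{(p)}(\Omega)\to\mu^{(p)}(\Omega)$. We recover \eqref{eq:DL}.

\section{Hilbert embeddings of persistence measures and diagrams}\label{sec:hilbert}

In this section $\Omega$ is the half-plane, so that $h(x)=2^{\frac1q-1}(x_2-x_1)$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $p$ in Theorem \ref{thm:bounded} and its proof, and are absolute elsewhere.

\subsection{Measures of bounded persistence}

\begin{theorem}\label{thm:bounded}
\emph{(i)} There is a map $\Phi:\MM^p\to\HH$ such that, for $\mu\ne\nu$,
\[
\np{\mu-\nu}\le\|\Phi(\mu)-\Phi(\nu)\|^2\le C\,\np{\mu-\nu}\log\frac{4\PP}{\np{\mu-\nu}} .
\]
\emph{(ii)} Let $\Phi$ be any map from $\{a\in\DD_f,\ \Pers_p(a)\le1\}$ to $\HH$ that satisfies the left inequality. For every small enough $t>0$, there are $a,b$ in this set with $\np{a-b}\le t$ and $\|\Phi(a)-\Phi(b)\|^2\ge c\,t\log(1/t)$.
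\end{theorem}

Part (ii) is proved in Section \ref{subsec:all}. Part (i) uses multiscale histograms, as in \cite{Cha,IT,DL2,Temple}. Levels are indexed by the size of a cell relative to its height, so that only $\Pers_p$ enters the estimate.

\begin{proof}[Proof of (i)]
If $f\in\LL_p$, then by \eqref{eq:rho1} the function $\varphi=f/h^p$ is locally Lipschitz on $\Omega$, with
\begin{equation}\label{eq:phi}
|\varphi|\le1,\qquad|\nabla\varphi|\le C/h\quad\text{a.e.}
\end{equation}
Conversely, let $\varphi$ be locally Lipschitz and satisfy \eqref{eq:phi}. On the strip $\{h\le m\}$, the function $f=h^p\varphi$ is $Cm^{p-1}$-Lipschitz and vanishes on the diagonal. Hence $|f(x)-f(y)|\le Cm^{p-1}\bar d(x,y)$ there, and \eqref{eq:rho2} gives $f\in C\LL_p$.

Let $\Lambda(t)=(1-|t|)_+$. For $j\ge0$ and $i=(m,l)\in\Z^2$, set
\[
\chi_{j,i}(x)=\Lambda\big(2^j\log_2h(x)-m\big)\,\Lambda\big(2^{j-m2^{-j}}x_1-l\big).
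\]
For each $j$ these functions form a locally finite partition of unity on $\Omega$. At most four of them are non-zero at any point, and $\sum_i|\nabla\chi_{j,i}|\le C2^j/h$ a.e. The support of $\chi_{j,i}$ is a parallelogram on which $h$ varies by a factor at most $4$, and its diameter is at most $C2^{-j}h$.

Consider the families $\Psi_0=(\chi_{0,i})_i$ and $\Psi_j=(\chi_{j-1,i}\chi_{j,i'})_{i,i'}$ for $j\ge1$. They are again partitions of unity, and $\sum_{\psi\in\Psi_j}|\nabla\psi|\le C2^j/h$. Define
\[
T\mu:=\big(2^{-j}\mu(h^p\psi)\big)_{j\ge0,\ \psi\in\Psi_j}\in\ell^1,
\]
and put $\Delta=\np{\mu-\nu}$.

The contribution of level $j$ to $\|T\mu-T\nu\|_1$ equals $(\mu-\nu)(h^p\varphi)$, where $\varphi=2^{-j}\sum_{\psi\in\Psi_j}\pm\psi$ for suitable signs. This $\varphi$ satisfies \eqref{eq:phi} and $|\varphi|\le2^{-j}$. Therefore
\[
\|T\mu-T\nu\|_1\le\sum_{j\ge0}\min\{C\Delta,\ 2^{1-j}\PP\}\le C\Delta\log(4\PP/\Delta).
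\]

In the other direction, let $f=h^p\varphi\in\LL_p$. By \eqref{eq:phi}, $\varphi$ oscillates by at most $C2^{-j}$ on the support of $\chi_{j,i}$. Pick a point $x_{j,i}$ in that support and set $\varphi_j=\sum_i\varphi(x_{j,i})\chi_{j,i}$. Then $\varphi_j\to\varphi$ uniformly, and
\[
\varphi_j-\varphi_{j-1}=\sum_{i,i'}\big(\varphi(x_{j,i'})-\varphi(x_{j-1,i})\big)\chi_{j-1,i}\chi_{j,i'} .
\]
The coefficients of the non-zero products are bounded by $C2^{-j}$, and those of $\varphi_0$ by $1$. Integrating against $h^p(\mu-\nu)$ and summing over $j$ gives $\Delta\le C\|T\mu-T\nu\|_1$.

Finally, on non-negative summable families, the map
\begin{equation}\label{eq:J}
J(y):=(\ones_{[0,y_i]})_i\in\textstyle\bigoplus_iL^2(\R)\quad\text{satisfies}\quad\|J(y)-J(y')\|^2=\|y-y'\|_1 .
\end{equation}
We take for $\Phi$ a multiple of $J\circ T$.
\end{proof}

\subsection{An obstruction on the grid}

Let $L$ be a large integer and $n=2^L$. We will construct two random integer-valued signed measures $\sigma$ and $\tau$ on a grid. The transport cost of $\tau$ exceeds that of $\sigma$ by a factor of order $L$, yet every Fourier coefficient of the law of $\tau$ is at least that of the law of $\sigma$.

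Consider first the square $G=\{1,\dots,n\}^2$. Orient each nearest-neighbour edge $e=(x,y)$ arbitrarily, and put $\partial e=\ones_y-\ones_x$. For $s\in\{2,4,\dots,n\}$, partition $G$ into squares $Q$ of side $s$. Let $H_Q$ be equal to $1$ on the left half of $Q$, to $-1$ on its right half, and to $0$ elsewhere. Set
\[
w_s:=\sum_Q\eps_QH_Q,
\]
with independent uniform signs $\eps_Q$. Sums over $s$ always run over these $L$ values. Let $|t|_\T$ be the distance to $0$ in $\T=\R/2\pi\Z$.

Real-valued inequalities of the following type, which gain a full logarithm, are due to Gartland and Ostrovskii \cite{GO} and to Gartland, Ostrovskii, Rabani and Young \cite{GORY}. We need a circle-valued version, and obtain it by the random lifting of \cite{DI}.

\begin{lemma}\label{lem:sobolev}
For every $\theta\in\T^G$,
\[
\sum_s\frac1s\,\E|\langle\theta,w_s\rangle|_\T\le12\sum_e|\langle\theta,\partial e\rangle|_\T .
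\]
\end{lemma}

\begin{proof}
Let $S\subset G$. Let $\ell$ be the number of edges of $G$ with exactly one end in $S$, and $\ell_Q$ the number of those lying inside a square $Q$ of side $s$. Put $m_Q=\min\{|Q\cap S|,|Q\setminus S|\}$. We claim that
\[
m_Q\le\min\{s,\ell_Q\}^2 .
\]
This is clear if $\ell_Q\ge s$. Otherwise, some row and some column of $Q$ are not cut by $S$. All uncut rows and columns then lie on the same side of $S$. Each point of the other side is in a cut row and in a cut column, so there are at most $\ell_Q^2$ such points.

As $H_Q$ has zero sum, $|\langle\ones_S,H_Q\rangle|\le m_Q$. Since $m_Q^2\le\min\{s^3\ell_Q,\ell_Q^4\}$ and $\sum_Q\ell_Q\le\ell$,
\[
\sum_s\frac1s\,\E|\langle\ones_S,w_s\rangle|\le\sum_s\frac1s\Big(\sum_Qm_Q^2\Big)^{1/2}\le\sum_{s\le\ell}\sqrt{s\ell}+\sum_{s>\ell}\frac{\ell^2}{s}\le6\ell .
\]
Integrating over the level sets $S=\{f>t\}$ gives, for every $f\in\R^G$,
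\begin{equation}\label{eq:real}
\sum_s\frac1s\,\E|\langle f,w_s\rangle|\le6\sum_e|\langle f,\partial e\rangle| .
\end{equation}
Now lift $\theta$ to a function $f$ with values in $[u,u+2\pi)$, where $u$ is uniform in $[0,2\pi)$. Let $e$ be an edge and $t=|\langle\theta,\partial e\rangle|_\T$. Then $|\langle f,\partial e\rangle|$ is at most $2\pi$, and equals $t$ outside an event of probability $t/2\pi$. Its mean is thus at most $2t$. As $w_s$ has integer entries, $|\langle\theta,w_s\rangle|_\T\le|\langle f,w_s\rangle|$. Averaging \eqref{eq:real} over $u$ proves the lemma.
\end{proof}

Let $k=n^5$, and cut $V=\{1,\dots,kn\}\times\{1,\dots,n\}$ into $k$ copies of $G$, called \emph{blocks}. From now on, $e$ ranges over the edges inside the blocks. The absolute constants $C_0,c_0>0$ in the next definition are fixed in the proof of Lemma \ref{lem:random}.

\begin{definition}\label{def:short}
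A vector $v\in\Z^V$ is \emph{short} if $v=\sum_e\phi_e\,\partial e$ for some integers $\phi_e$ with $\sum_e|\phi_e|\le C_0n^4L$. It is \emph{long} if $\langle f,v\rangle\ge c_0n^4L^2$ for some $f:V\to[-n,n]$ that is $1$-Lipschitz for the sup norm.
\end{definition}

\begin{lemma}\label{lem:random}
There are symmetric random vectors $\sigma,\tau\in\Z^V$ such that
\begin{equation}\label{eq:fourier}
\E e^{i\langle\theta,\sigma\rangle}\le\E e^{i\langle\theta,\tau\rangle}\qquad\text{for all }\theta\in\T^V .
\end{equation}
Moreover, with probability at least $1-C/L$, the vector $\sigma$ is short, the vector $\tau$ is long, and $\|\sigma\|_1,\|\tau\|_1\le n^6$.
\end{lemma}

Heavy-tailed jumps turn Lemma \ref{lem:sobolev} into \eqref{eq:fourier}, but they inflate the cost of $\sigma$ by a factor $L$. Using many blocks makes them inflate the cost of $\tau$ by the same factor. The blocks play the role of the $\ell^1$-sums in \cite{Kal,NS,AKR}.

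\begin{proof}
Let $\xi$ take each odd value $m\in\Z$ with probability $4/(\pi m)^2$. The Fourier series of $|t|_\T$ shows that $\E e^{it\xi}=1-\frac2\pi|t|_\T$. For $u\ge2$,
\[
\mathbb P(|\xi|>u)\le\frac Cu,\qquad c\log u\le\E\big[|\xi|\ones_{|\xi|\le u}\big]\le C\log u,\qquad\E\big[\xi^2\ones_{|\xi|\le u}\big]\le Cu .
\]
We define $\sigma$ and $\tau$ as sums of jumps. All the Poisson variables below are independent, and each jump uses a fresh copy of $\xi$ and fresh signs.
\begin{itemize}
\item For each edge $e$, $\sigma$ receives a Poisson number of jumps $\xi\,\partial e$, with mean $12n^2/k$.
\item For each block and each $s$, $\tau$ receives a Poisson number of jumps $\xi w_s$ placed in that block, with mean $n^2/(ks)$.
\end{itemize}
Writing $\theta_b$ for the restriction of $\theta$ to the block $b$, we have
\begin{align*}
\E e^{i\langle\theta,\sigma\rangle}&=\exp\Big(-\frac{2n^2}{\pi k}\cdot12\sum_e|\langle\theta,\partial e\rangle|_\T\Big),\\
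\E e^{i\langle\theta,\tau\rangle}&=\exp\Big(-\frac{2n^2}{\pi k}\sum_b\sum_s\frac1s\,\E|\langle\theta_b,w_s\rangle|_\T\Big).
\end{align*}
So \eqref{eq:fourier} follows from Lemma \ref{lem:sobolev}.

Recall that a sum of a Poisson$(\lambda)$ number of independent copies of $Y$ has mean $\lambda\E Y$ and variance $\lambda\E Y^2$.

\emph{The vector $\sigma$.} Its expected number of jumps is at most $24n^4$. With probability at least $1-C/L$, no jump has $|\xi|>n^4L$. The sum of $|\xi|$ over the jumps with $|\xi|\le n^4L$ has mean at most $Cn^4L$ and variance at most $Cn^8L$. By Chebyshev's inequality, it exceeds its mean by $n^4L$ with probability at most $C/L$. Outside these events $\sigma$ is short, for a suitable $C_0$, and $\|\sigma\|_1\le2C_0n^4L\le n^6$.

\emph{The vector $\tau$.} Each block receives on average at most $n^2/k$ jumps. The probability that some block receives two or more is thus at most $k(n^2/k)^2=1/n$. Suppose that none does. In a block whose jump has scale $s$, the vector $\tau$ is constant, equal to $\pm\xi$, on each half $U$ of each square of side $s$. On such a rectangle $U$, set
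\[
f(x)=\tfrac12\,\mathrm{sign}(\tau(x))\min_{y\in\Z^2\setminus U}\|x-y\|_\infty ,
\]
and set $f=0$ on the blocks without a jump. The rectangles are disjoint, so $f$ is $1$-Lipschitz, and $|f|\le n$. We have $\sum_{x\in U}|f(x)|\ge cs^3$, and the block contains $2n^2/s^2$ rectangles. Hence
\[
\langle f,\tau\rangle\ge cn^2Z,\qquad\text{where }Z:=\sum_{\text{jumps of }\tau}s\,|\xi|\ones_{|\xi|\le n}.
\]
The variable $Z$ satisfies, unconditionally,
\[
\E Z\ge c\sum_s\frac{n^2}{s}\,s\log n\ge cn^2L^2,\qquad \mathrm{Var}\,Z\le C\sum_s\frac{n^2}{s}\,s^2n\le Cn^4 .
\]
So $Z\ge\frac12\E Z$ with probability at least $1-C/L^4$, and then $\tau$ is long, for a suitable $c_0$.

Lastly, $\|\tau\|_1\le n^2\sum|\xi|$, where the sum has on average at most $n^2$ terms. With probability at least $1-C/n$, no term exceeds $n^3$. The terms not exceeding $n^3$ have a sum of mean at most $Cn^2L$. By Markov's inequality, $\|\tau\|_1\le n^6$ with probability at least $1-C/n$.
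\end{proof}

Let $B=\{n^7,\dots,2n^7-1\}^V$. Call a pair $(z,z')\in B^2$ short, or long, if $z'-z$ is. The next step is a finite form of the averaging argument of \cite{AMM}.

\begin{proposition}\label{prop:grid}
For $L$ large enough, every map $\Phi:B\to\HH$ satisfies
\[
\min_{(z,z')\text{ long}}\|\Phi(z)-\Phi(z')\|\le\Big(1+\frac CL\Big)\max_{(z,z')\text{ short}}\|\Phi(z)-\Phi(z')\| .
\]
\end{proposition}

\begin{proof}
If $\|v\|_1\le n^6$, the proportion of $z\in B$ with $z+v\notin B$ is at most $\|v\|_1/n^7\le1/n$. In particular, long pairs exist by Lemma \ref{lem:random}. Let $\alpha$ be the minimum in the statement, and let $\beta$ be any number larger than the maximum.

By Schoenberg's theorem, there are unit vectors $F(z)$, $z\in B$, in a Euclidean space with
\[
\langle F(z),F(z')\rangle=\exp\big(-\|\Phi(z)-\Phi(z')\|^2/\beta^2\big).
\]
Extend $F$ by zero to $\Z^V$ and set $\hat F(\theta)=\sum_ze^{-i\langle\theta,z\rangle}F(z)$. By Plancherel's formula for the normalized Haar measure,
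\[
\kappa(v):=\frac1{|B|}\sum_z\langle F(z+v),F(z)\rangle=\frac1{|B|}\int_{\T^V}e^{i\langle\theta,v\rangle}\|\hat F(\theta)\|^2\dd\theta .
\]
Thus \eqref{eq:fourier} gives $\E\kappa(\sigma)\le\E\kappa(\tau)$.

We have $0\le\kappa\le1$. If $v$ is long, then $\kappa(v)\le e^{-\alpha^2/\beta^2}$. If $v$ is short and $\|v\|_1\le n^6$, then $\kappa(v)\ge(1-1/n)e^{-1}$. Lemma \ref{lem:random} now yields
\[
e^{-1}\le e^{-\alpha^2/\beta^2}+C/L ,
\]
so that $\alpha\le(1+C/L)\beta$ for $L$ large.
\end{proof}

\subsection{The space of all diagrams}\label{subsec:all}

Translate $V$ by $(0,2n^6)$, keeping the same name. Then $V\subset\Omega$, and $n^6/2\le h\le3n^6$ on $V$. With $z\in B$ we associate the diagram $a_z=\sum_{x\in V}z(x)\delta_x$. It has at most $2n^{14}$ points.

Each site carries so many points that a long move can be replaced by a chain of unit moves, whose cost does not depend on $p$. The same mechanism underlies the snowflake embeddings of \cite{ANN}.

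\begin{lemma}\label{lem:transfer}
If $(z,z')$ is short, then
\[
\OT_p^p(a_z,a_{z'})\le C_0n^4L,\qquad\np{a_z-a_{z'}}\le p\,(3n^6)^{p-1}\,C_0n^4L .
\]
If $(z,z')$ is long, then
\[
\OT_p^p(a_z,a_{z'})\ge c_0n^4L^2,\qquad\np{a_z-a_{z'}}\ge\tfrac12(n^6/2)^{p-1}\,c_0n^4L^2 .
\]
\end{lemma}

\begin{proof}
Suppose that $z'-z=\sum_e\phi_e\,\partial e$ is short. Move $|\phi_e|$ points of $a_z$ across each edge $e$, in the direction given by the sign of $\phi_e$. Every site has at least $n^7\ge\sum_e|\phi_e|$ points, so no point has to move twice. This defines a plan in $\Adm(a_z,a_{z'})$. Each move has length $1$, and by \eqref{eq:rho1} its $\rho_p$-length is at most $p(3n^6)^{p-1}$. The two upper bounds follow, the second by \eqref{eq:upper}.

Suppose that $z'-z$ is long, and extend the function $f$ of Definition \ref{def:short} by $0$ on the diagonal. Since $|f|\le n\le h$ on $V$, we have $|f(x)-f(y)|\le\bar d(x,y)$ on $W=V\cup\partial\Omega$. Distinct points of $W$ that are not both on the diagonal are at distance at least $1$. Therefore $|f(x)-f(y)|\le d(x,y)^p$ on $W$. Every admissible plan is concentrated on $W^2$, so its cost is at least $\langle f,z'-z\rangle$.

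By \eqref{eq:rho2}, the function $\frac12(n^6/2)^{p-1}f$ is $1$-Lipschitz for $\rho_p$ on $W$. Its McShane extension belongs to $\LL_p$, which gives the last bound.
\end{proof}

A dilation $x\mapsto\lambda x$ preserves diagrams and their number of points. It multiplies each of $\OT_p^p$, $\np{\cdot}$ and $\Pers_p$ by $\lambda^p$.

\begin{theorem}\label{thm:no}
There are absolute constants $c,C,N_0>0$ such that, for all $1\le p<\infty$, $N\ge N_0$, $r>0$ and $\Phi:\DD_{\le N}\to\HH$,
\begin{equation}\label{eq:no}
\alpha_\Phi\big((c\log N)^{1/p}\,r\big)\le\Big(1+\frac{C}{\log N}\Big)\beta_\Phi(r).
\end{equation}
Consequently, every map $\Phi:\DD_f\to\HH$ satisfies $\alpha_\Phi(R)\le\beta_\Phi(r)$ for all $r,R>0$, and is neither a coarse nor a uniform embedding.
\end{theorem}

\begin{proof}
Take the largest $L$ with $2n^{14}\le N$, so that $L\ge c\log N$. Dilate the diagrams $a_z$ by the factor $\lambda$ with $\lambda^pC_0n^4L=r^p$. By Lemma \ref{lem:transfer}, short pairs are now at distance at most $r$, and long pairs at distance at least $(c_0L/C_0)^{1/p}r$. Proposition \ref{prop:grid}, applied to $z\mapsto\Phi(a_z)$, gives \eqref{eq:no}.

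Restricting a map on $\DD_f$ to $\DD_{\le N}$ can only increase $\alpha_\Phi$ and decrease $\beta_\Phi$. Letting $N\to\infty$ gives $\alpha_\Phi(R)\le\beta_\Phi(r)$. Letting $R\to\infty$ excludes coarse embeddings, and letting $r\to0$ excludes uniform ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded} (ii)]
Take the largest $L$ with $n^{16}t\le1$, so that $L\ge c\log(1/t)$. Let $\Delta=p(3n^6)^{p-1}C_0n^4L$. By Lemma \ref{lem:transfer}, $\np{a_z-a_{z'}}$ is at most $\Delta$ for short pairs and at least $cL\Delta$ for long pairs. For $L$ large we also have
\[
\Pers_p(a_z)\le2n^{14}(3n^6)^p\le n^{16}\Delta .
\]
Dilate so that $\Delta$ becomes $t$. All the diagrams then satisfy $\Pers_p\le1$. By assumption, $\|\Phi(a_z)-\Phi(a_{z'})\|^2\ge cLt$ for every long pair. By Proposition \ref{prop:grid}, the same holds for some short pair, with a smaller $c$.
\end{proof}

For $p=1$, the order $\log N$ in \eqref{eq:no} cannot be improved. This follows from the multiscale constructions of \cite{Cha,IT,Temple}, and a proof is included in Appendix \ref{app:sharp}.

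\begin{proposition}\label{prop:sharp}
Let $p=1$. For $N$ large enough and $r>0$, there is a map $\Phi:\DD_{\le N}\to\HH$ with $\beta_\Phi(r)\le1$ and $\alpha_\Phi(Cr\log N)\ge2$.
\end{proposition}

\section{Applications}\label{sec:appli}

\subsection{Characterization of stable linear representations}

Divol and Lacombe deduced from \eqref{eq:DL} which linear representations are continuous \cite[Proposition 5.1]{DL}. In the same way, Theorem \ref{thm:main} identifies those that satisfy a stability estimate of the kind proved in \cite[Theorem 3]{DP}. We work in the general setting of Section \ref{sec:background}.

\begin{proposition}
Let $F$ be a map from $\XX$ to a Banach space, vanishing on $A$. If $F$ is $\lambda$-Lipschitz for $\rho_p$, then for all $\mu,\nu\in\MM^p$,
\[
\|\mu(F)-\nu(F)\|\le\lambda\np{\mu-\nu}\le p\lambda\,\PP^{1-\frac1p}\OT_p(\mu,\nu).
\]
Conversely, if $\|a(F)-b(F)\|\le\Gamma\,\PP(a,b)^{1-1/p}\,\OT_p(a,b)$ for all diagrams $a,b$ with at most one point, then $F$ is $2\Gamma$-Lipschitz for $\rho_p$.
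\end{proposition}

\begin{proof}
In the first case, $F$ is continuous and $\|F\|\le\lambda h^p$, so its Bochner integrals exist. For every linear form $u$ of norm $1$ we have $u\circ F\in\lambda\LL_p$, and Theorem \ref{thm:main} applies.

For the converse, take $a=\delta_x$ and $b=\delta_y$, with the convention $\delta_y=0$ for $y\in A$. Then $\OT_p(a,b)\le\bar d(x,y)$ and $\PP\le\max\{h(x),h(y)\}^p$, and we conclude by \eqref{eq:rho2}.
\end{proof}

Thus $\np{\cdot}$ dominates, up to a constant, every linear representation that is stable in this sense.

\subsection{The Wasserstein spaces of the plane}

Let $\mathcal W^p(\R^2)$ be the space of probability measures on $\R^2$ with finite $p$-th moment, with the Wasserstein metric $W_p$. The next statement answers the question of \cite{ANN,PW} on coarse and uniform embeddings for the targets $L^t$, $1\le t\le2$.

\begin{proposition}
For $1\le p<\infty$ and $1\le t\le2$, neither $\mathcal W^p(\R^2)$ nor $(\DD_f,\OT_p)$ embeds coarsely or uniformly into $L^t$.
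\end{proposition}

\begin{proof}
By Schoenberg's theorem it is enough to treat Hilbert targets, so the case of $\DD_f$ is Theorem \ref{thm:no}. For $\mathcal W^p(\R^2)$, let $N=2n^{14}$ and replace $a_z$ by the probability measure
\[
N^{-1}\big(a_z+(N-a_z(\Omega))\,\delta_{(0,0)}\big).
\]
Short vectors have zero sum, and the origin lies on the diagonal. The plan and the test function in the proof of Lemma \ref{lem:transfer} therefore give the same bounds for $N\,W_p^p$ as for $\OT_p^p$. The proof of Theorem \ref{thm:no} then applies.
\end{proof}

\section{Conclusion and further work}

The convergence criterion \eqref{eq:DL} follows from a sharp inequality between $\OT_p$ and a norm. On bounded sets, this norm is a squared Hilbert distance up to exactly one logarithm. On the whole space of diagrams, no Hilbert distance separates small values of $\OT_p$ from large ones.

Two questions are not settled here. First, we determine the optimal dependence on $N$ in \eqref{eq:no} only for $p=1$. For $1<p\le2$ we do not know whether it is polylogarithmic. Second, our argument rests on Plancherel's formula. It says nothing about the targets $L^t$ with $t>2$, or about general spaces of non-trivial type, which are also part of the question in \cite{ANN}.

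\appendix

\section{Classical results}\label{app:classical}

In the first two statements, $(Y,\rho)$ is a separable metric space. They extend from probability measures to finite measures by normalization.

\begin{proposition}[Kantorovich--Rubinstein, {\cite[Theorem 11.8.2]{Dud}}]
If $\mu,\nu$ are finite measures on $Y$ with the same mass and finite first moments, then the infimum of $\int\rho\dd\gamma$ over their couplings equals the supremum of $(\mu-\nu)(f)$ over $1$-Lipschitz functions $f$.
\end{proposition}

\begin{proposition}[{\cite[Section 11.3]{Dud}}]
Finite measures $\mu_n$ on $Y$ converge weakly to $\mu$ if and only if $\mu_n(f)\to\mu(f)$ for all bounded Lipschitz $f$. In that case the convergence is uniform over every uniformly bounded equicontinuous family of functions.
\end{proposition}

\begin{proposition}[Schoenberg \cite{Sch}]
The kernel $\exp(-\|x-y\|^2)$ is positive semi-definite on every Hilbert space. For $1\le t\le2$, the space $L^t$ with the metric $\|x-y\|^{t/2}$ embeds isometrically into a Hilbert space.
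\end{proposition}

\section{Delayed proof of Section \ref{sec:hilbert}}\label{app:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
By dilation we may assume $r=1$, and by increasing $N$ that it is a power of $2$. Use the coordinates $(x_1,h)$. For each power of two $s\in[1/N,N]$, let $(\zeta_{s,i})_i$ be the piecewise bilinear hat functions of the grid $s\Z^2$ centred at the nodes with $h>0$. Set $Ta=(s\,a(\zeta_{s,i}))_{s,i}$. Any function $s\sum_i\pm\zeta_{s,i}$ is $C$-Lipschitz and vanishes on the diagonal. Hence
\[
\|Ta-Tb\|_1\le C_1\log N\cdot\OT_1(a,b)
\]
for an absolute constant $C_1$.

Suppose that $\OT_1(a,b)\ge R$, where $R\le N$. Add copies of the point $\partial\Omega\in\tilde\Omega$ to $a$ and $b$ until both have $N$ points. By Theorem \ref{thm:main}, every bijection between them has $\bar d$-cost at least $R$. Its cost for the metric $\min\{\bar d,R\}$ is then also at least $R$. By Birkhoff's theorem the same holds for every coupling. Kantorovich--Rubinstein duality gives a $1$-Lipschitz function $f$, vanishing on the diagonal, with $|f|\le R$ and $(a-b)(f)\ge R/2$.

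Let $f_s$ be the bilinear interpolant of $f$ on the grid $s\Z^2$, so that $|f-f_s|\le Cs$. The function $f_N$ is a combination of the $\zeta_{N,i}$ with coefficients bounded by $N$. For $s<N$, the grids being nested, $f_s-f_{2s}$ is a combination of the $\zeta_{s,i}$ with coefficients bounded by $Cs$. Also $|(a-b)(f-f_{1/N})|\le C$. Summing,
\[
R/2\le C\|Ta-Tb\|_1+C .
\]
Taking for $R$ a large multiple of $\log N$ gives $\|Ta-Tb\|_1\ge4C_1\log N$. The map $\Phi=(C_1\log N)^{-1/2}J\circ T$, with $J$ as in \eqref{eq:J}, has the required properties.
\end{proof}

\end{document}
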